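# Private CountSketch by a collision argument

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the Pagh–Thorup error bound for Private CountSketch. The known proofs rest on a Fourier-analytic lemma of Minton and Price. We observe that the error of one row, including the privacy noise, is distributed as the difference of two independent copies of one random variable. Such copies are often close, because two independent draws from a distribution on $n$ cells collide with probability at least $1/n$. This replaces both the Fourier analysis and the case analysis of the noise.

## 1. The theorem

Fix $x\in\mathbb R^d$, a number of rows $k\ge1$, a table size $b\ge2$, and a noise level $\sigma\ge0$. For each row $i\in[k]$, choose uniformly random functions $h_i:[d]\to[b]$ and $s_i:[d]\to\{-1,1\}$, and noise values $\nu_{i,1},\dots,\nu_{i,b}\sim N(0,\sigma^2)$, all independently. *Private CountSketch* stores

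$$Y_{i,c}=\sum_{j=1}^d s_i(j)\,x_j\,[h_i(j)=c]+\nu_{i,c},$$

where $[\cdot]$ denotes an indicator. It estimates $x_\ell$ by

$$\hat x_\ell=\operatorname*{median}_{i\in[k]}\ s_i(\ell)\,Y_{i,h_i(\ell)}.$$

For even $k$, the median may be any number between the two middle values.

Let $\operatorname{tail}_b(x)$ be $x$ with its $b$ coordinates of largest magnitude set to zero (all coordinates if $d\le b$). Put

$$\Delta=\|\operatorname{tail}_b(x)\|_2/\sqrt b .$$

**Theorem.** *For every $\ell\in[d]$ and $\alpha\in[0,1]$,*

$$\Pr\big[\,|\hat x_\ell-x_\ell|>\alpha\max\{\Delta,\sigma\}\,\big]<2\exp(-\alpha^2k/2592).$$

This is the main theorem of Pagh and Thorup [1, Theorem 3.3], with an explicit constant that we have not optimized. They assume that $k$ is odd and $b$ is even. We need only $b\ge2$.

## 2. Previous proofs and what is new

CountSketch is due to Charikar, Chen and Farach-Colton [2]. Minton and Price [3, Theorem 4.1] proved the case $\sigma=0$ of the theorem.

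The difficulty is to show that the error $C$ of a single row satisfies

$$\Pr\big[\,|C|\le\alpha\max\{\Delta,\sigma\}\,\big]=\Omega(\alpha) \tag{$*$}$$

for arbitrarily small $\alpha$. Symmetry and a variance bound do not suffice, as a single random sign shows. Two routes to $(*)$ are known.

1. **The proof in [1]** imports the noiseless case of $(*)$ from [3]. It then adds the noise using two Gaussian estimates and three cases, according to the relative sizes of $\alpha\Delta$, $\Delta$ and $\sigma$. The imported result [3, Lemma 3.1 and Corollary 3.2] is proved by Fourier analysis. One shows that the characteristic function is nonnegative, bounds it below near zero, and integrates it against the Fourier transform of a triangle function.
2. **The alternative remarked on in [1]** applies that Fourier argument directly to the noisy error. This avoids the cases but keeps the Fourier analysis.

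Later work derandomizes the theorem [4] or applies it [5]. I know of no earlier proof that avoids the Fourier lemma.

**The new step** is the representation in Step 2 below, which writes the hashing error and the noise together as a difference of two i.i.d. variables. After that, $(*)$ follows from the inequalities of Chebyshev and Cauchy–Schwarz. The proof uses no characteristic functions, integrals or Gaussian density estimates, and it does not distinguish cases by the sizes of $\Delta$ and $\sigma$. It invokes no result from the references.

The remaining ingredients are standard. Setting aside the heavy coordinates follows [2, 3]. Step 4 is the median lemma of [3, Lemma 3.3], proved here by the usual counting argument. The collision lemma is folklore; see Alon and Yuster [6] for sharp inequalities of this kind. A related idea appears in Price's course [7], which analyzes the median of pairwise means of symmetric variables by Fourier methods.

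## 3. The proof

**Collision lemma.** *If $U,U'$ are i.i.d. with standard deviation at most $M$, and $0<\alpha\le1$, then*

$$\Pr\big[\,|U-U'|\le\alpha M\,\big]\ge\alpha/9 .$$

*Proof.* The case $M=0$ is trivial. Otherwise, by Chebyshev's inequality, $U$ lies within $2M$ of its mean with probability at least $3/4$. Partition this interval of length $4M$ into $n=\lceil4/\alpha\rceil\le5/\alpha$ intervals $I_1,\dots,I_n$, each of length at most $\alpha M$. If $U$ and $U'$ fall in the same one, they differ by at most $\alpha M$. By independence and Cauchy–Schwarz,

$$\Pr\big[\,|U-U'|\le\alpha M\,\big]\ge\sum_{a=1}^n\Pr[U\in I_a]^2\ge\frac1n\Big(\sum_{a=1}^n\Pr[U\in I_a]\Big)^2\ge\frac\alpha5\cdot\frac9{16}\ge\frac\alpha9.\qquad\square$$

**Proof of the theorem.** The case $\alpha=0$ is trivial, so let $\alpha>0$. Put $M=\max\{\Delta,\sigma\}$.

**Step 1: the error of one row.** The error $\hat x_\ell-x_\ell$ is the median of the $k$ row errors. Dropping the row index, these are independent copies of

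$$C=\sum_{j\ne\ell}\xi_jx_j+g,\qquad\text{where }\ \xi_j=s(\ell)s(j)\,[h(j)=h(\ell)],\quad g=s(\ell)\,\nu_{h(\ell)}.$$

Given any values of $h(\ell)$ and $s(\ell)$, the variables $\xi_j$ and $g$ are independent, with $g\sim N(0,\sigma^2)$ and

$$\Pr[\xi_j=1]=\Pr[\xi_j=-1]=\frac1{2b},\qquad\Pr[\xi_j=0]=1-\frac1b.$$

This joint law does not depend on the given values, so it also holds unconditionally. In particular, $C$ is symmetric about $0$.

Split $[d]\setminus\{\ell\}$ into the set $H$ of indices zeroed by $\operatorname{tail}_b$ and the set $T$ of remaining indices. Put

$$R=\sum_{j\in T}\xi_jx_j+g.$$

The event that $\xi_j=0$ for all $j\in H$ is independent of $R$, and on this event $C=R$. Since $|H|\le b$ and $b\ge2$, its probability is at least $(1-1/b)^b\ge1/4$.

**Step 2: $R$ is a difference of two i.i.d. variables.** Since $\frac1{2b}\le\frac14$, there is $q\in[0,1]$ with $q(1-q)=\frac1{2b}$. The difference of two independent Bernoulli$(q)$ variables takes each of the values $\pm1$ with probability $q(1-q)$, so it has the law of $\xi_j$. The difference of two independent $N(0,\sigma^2/2)$ variables has the law of $g$.

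Hence $R$ has the law of $U-U'$, where $U'$ is an independent copy of

$$U=\sum_{j\in T}B_jx_j+G,\qquad B_j\sim\text{Bernoulli}(q),\quad G\sim N(0,\sigma^2/2),\quad\text{all independent}.$$

**Step 3: the two copies are often close.** We have

$$\operatorname{Var}U=\frac1{2b}\sum_{j\in T}x_j^2+\frac{\sigma^2}2\le\frac{\Delta^2+\sigma^2}2\le M^2.$$

Steps 1 and 2 and the collision lemma therefore give

$$p:=\Pr\big[\,|C|\le\alpha M\,\big]\ge\frac14\Pr\big[\,|U-U'|\le\alpha M\,\big]\ge\frac\alpha{36}.$$

**Step 4: the median.** By symmetry, each row error exceeds $\alpha M$ with probability $r=(1-p)/2\le1/2$. If the median exceeds $\alpha M$, then the set $S$ of rows whose error exceeds $\alpha M$ has size at least $k/2$. A given set of $m\ge k/2$ rows equals $S$ with probability

$$r^m(1-r)^{k-m}\le\big(r(1-r)\big)^{k/2}=2^{-k}(1-p^2)^{k/2}\le2^{-k}e^{-p^2k/2}.$$

There are fewer than $2^k$ such sets, so the median exceeds $\alpha M$ with probability less than $e^{-p^2k/2}$. The same argument applies to the median being below $-\alpha M$. Thus

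$$\Pr\big[\,|\hat x_\ell-x_\ell|>\alpha M\,\big]<2e^{-p^2k/2}\le2e^{-\alpha^2k/2592}.\qquad\blacksquare$$

## 4. Remarks

The proof above is complete and does not use this section.

**The hypothesis $b\ge2$ is necessary.** Take $b=1$, $\sigma=0$, $x=(0,1)$, $\ell=1$ and $k$ odd. Then $\Delta=0$, but the error is always $\pm1$.

**Other noise.** The proof used only that the noise has variance $\sigma^2$ and is distributed as a difference of two i.i.d. variables. The theorem therefore holds verbatim for Laplace, discrete Laplace and Skellam noise of variance $\sigma^2$. These are differences of two i.i.d. exponential, geometric and Poisson variables, respectively. This concerns accuracy only, since the $\sigma$ needed for privacy depends on the mechanism.

**The general Minton–Price inequality for sums.** The same idea gives an elementary proof of [3, Corollary 3.2], which is also used in other analyses of sketches [8].

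**Proposition.** *Let $X_1,\dots,X_m$ be independent symmetric random variables with $\Pr[X_j=0]\ge1/2$. Suppose their sum $X$ has finite standard deviation $\tau$. Then $\Pr[\,|X|\le\alpha\tau\,]\ge\alpha/18$ for $0<\alpha\le1$.*

*Proof.* We may assume $\tau>0$. Let $\delta_0$ be the point mass at $0$. By hypothesis, $2\operatorname{law}(X_j)-\delta_0$ is a symmetric probability measure. Draw $Z_j$ from it, and draw fair bits $B_j,B_j'$, all independently. Then $Z_j(B_j-B_j')$ has the law of $X_j$. So $X$ has the law of $U-U'$, where $U=\sum_jZ_jB_j$ and $U'=\sum_jZ_jB_j'$.

Given the $Z_j$, the variables $U,U'$ are i.i.d. with variance $V=\frac14\sum_jZ_j^2$. Since $\mathbb EZ_j^2=2\,\mathbb EX_j^2$, we have $\mathbb EV=\tau^2/2$. By Markov's inequality, $V\le\tau^2$ with probability at least $1/2$. On that event, apply the collision lemma conditionally with $M=\tau$. $\square$

For $\tau>0$, replacing $\alpha$ by $\alpha/2$ gives the form $\Pr[\,|X|<\alpha\tau\,]=\Omega(\alpha)$ stated in [3].

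**Relation to the Fourier proof.** If $U$ has characteristic function $\varphi$, then $U-U'$ has characteristic function $|\varphi|^2\ge0$. Step 2 thus explains the positivity that Minton and Price exploit. Their Lemma 3.1 covers every finite-variance variable with a nonnegative characteristic function. We do not reprove that more general lemma, and the theorem does not need it.
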